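\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Bernstein--von Mises theorem for occupation time functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional law of an occupation time functional $\int_0^Tf(X_t)dt$, given discrete
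observations of a $d$-dimensional fractional Brownian motion, is shown to be asymptotically
normal with an explicit random variance. All Hurst indices $H$ and all dimensions are covered.
For $Hd<1$ the result is uniform over all distributions $f$ of Sobolev regularity $-1/(2H)$.
It gives the exact asymptotics of the smallest $L^p$-error for each individual $f$, efficient
estimators of local times and occupation times, and exact minimax constants. For stochastic
differential equations with H\"older drift, we also find the conditional law of the solution
given samples of the noise, together with an asymptotically efficient scheme.
\end{abstract}

\section{Introduction}

Recovering an integral along a random path from finitely many of its values is a basic task in
the statistics of stochastic processes. It governs the error of numerical schemes for
stochastic differential equations with irregular coefficients, and it is the model problem of
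Bayesian numerical analysis \cite{Dia}. We consider the \emph{occupation time functional}
\[
\Gamma_T(f)=\int_0^Tf(X_t)\,dt
\]
of a fractional Brownian motion $X$ in $\R^d$ with Hurst index $0<H<1$. Indicator functions
give occupation times and Dirac masses give local times.

Let the path be observed at $t_k=k\Delta$, where $\Delta=T/n$ and $0\le k\le n$, and let
$\G_n$ be the $\sigma$-field of the data. Altmeyer \cite{Alt} obtained the $L^2$-rate
$\Delta^{1/2+sH}$ for the Riemann sum when $f$ has Sobolev regularity $s$. For Brownian motion
he showed that no estimator improves on it, over the Sobolev class, by more than a logarithm.
He left open $L^p$-errors and lower bounds for other processes. Behind these problems lies one
question: what remains unknown about $\Gamma_T(f)$ once the data are given? The complete
answer is the conditional law, because it determines the best estimator and its error for every
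loss function. Our goal is to identify this law. We prove that
\[
\mathcal L\big(\Gamma_T(f)\,\big|\,\G_n\big)\approx
\NN\Big(\E[\Gamma_T(f)|\G_n],\ \int_0^T|A_nf|^2(X_t)\,dt\Big)
\]
for an explicit Fourier multiplier $A_n$. If $Hd<1$, so in particular for every scalar
fractional Brownian motion, $f$ may be any distribution in $H^{-1/(2H)}(\R^d)$ and may vary
arbitrarily with $n$. In general we need a non-concentration condition, which holds for
compactly supported H\"older functions and for indicators of smooth domains. The limit is
unchanged by adding a drift to $X$. It also leads to the corresponding theorem for the strong
approximation of stochastic differential equations with H\"older drift.

The main difficulty is that the data do not cut a non-Markovian path into independent bridges.
Our substitute comes from a single observation: on the Cameron--Martin space, multiplication by
a smooth cutoff is self-adjoint up to a Hilbert--Schmidt operator, and it preserves the
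functions that vanish at the observation times. As a result, separated time intervals are
independent up to a density, and they become independent conditionally on the data. The limit
law can then be read off from weak limits of first and second moments. This is why no scaling
behaviour has to be assumed for $f$.

We now describe earlier work. Mixed normal limits for local time estimators of diffusions go
back to Jacod \cite{Jac}, and a lower bound for Brownian occupation times is in \cite{NO}. The
closest results are the central limit theorems for the conditional mean of local and occupation
times by Ivanovs and Podolskij \cite{IP} for Brownian motion and by Amorino, Jaramillo and
Podolskij \cite{AJP} for stable processes. See also \cite{AL} for exact $L^2$-errors and
\cite{Alt2} for weakly differentiable $f$. The optimality statements in these papers rest on
independent increments. For fractional Brownian motion, limit theorems for particular
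statistics are in \cite{Jeg,PR,JNP}, and in \cite{JNNP} for continuous observations. They do not
concern optimality. For stochastic differential equations with smooth coefficients, optimal
methods were studied in \cite{MG,Neu}. For $\alpha$-H\"older drift the Euler scheme has order
$\min(1,1/2+\alpha H)$ up to an arbitrarily small loss \cite{BDG}, and for Brownian noise a
drift of Weierstrass type shows that this order is optimal \cite{EMY}. To our knowledge, the
theorem for general $f$ and the theorem for irregular drift are new even for Brownian motion.

We borrow the use of conditional expectations for lower bounds, and the Fourier expansion of the
squared error, from \cite{Alt}. Moment bounds through the John--Nirenberg inequality follow
\cite{Le}. Lemma \ref{lem:screen} is related to the local independence of Norros and Saksman
\cite{NS} and to the screening effect in kriging \cite{Ste}. The combination of Girsanov's
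theorem with Young integration is due to Catellier and Gubinelli \cite{CG}.

Section \ref{sec:main} states the general theorem. Section \ref{sec:ex} applies it to local
times, occupation times, processes with drift and stochastic differential equations. Section
\ref{sec:low} derives the exact minimal errors. All proofs are in the appendix.

We put $\eps=\Delta^H$ and $\Gamma_I(f)=\int_If(X_t)dt$ for intervals $I$. The constant in
$a\lesssim b$ never depends on $n$. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, $\wto$ for
weak convergence in $L^2(\P)$, $\mathcal W_p$ for the Wasserstein distance and $d_{BL}$ for the
bounded Lipschitz distance. The variable $\zeta$ is standard normal and independent of $X$.
Further, $P_r$ is convolution with $\NN(0,r\,\mathrm{Id})$,
$\hat f(u)=\int f(x)e^{-iu\cdot x}dx$, and $m(D)$ is the multiplier with symbol $m$. Fix a smooth
radial $\chi_0$ which is $1$ for $|u|\le1$ and $0$ for $|u|\ge2$. For $N\in2^\Z$ let
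$S_N=\chi_0(D/N)$ and $\Lambda_N=S_N-S_{N/2}$.

\section{The conditional law}\label{sec:main}

We take $X$ to be two-sided, with $X_0=0$ and independent coordinates whose increments have
variance $|t-s|^{2H}$. Let $\bar X_t=\E[X_t|\G_n]$ and $Z=X-\bar X$, and let $\sigma_n^2(t)$ be
the variance of a coordinate of $Z_t$. The process $\bar X$ is linear in the data, and $Z$ is
independent of them. The conditional mean is therefore explicit. For bounded $f$,
\[
\Gamma_n^*(f):=\E[\Gamma_T(f)|\G_n]=\int_0^TP_{\sigma_n^2(t)}f(\bar X_t)\,dt .
\]
To describe the variance, let $\gamma(s,t)$ be the conditional covariance of a scalar fractional
Brownian motion given its values on $\Z$. A formula is given in (\ref{eq:gamma}). Define
\[
a(\xi)^2=\int_0^1\!\!\int_\R e^{-\xi^2|t-s|^{2H}/2}\,
\frac{1-e^{-\xi^2\gamma(s,t)}}{\xi^2}\,ds\,dt,\qquad\xi\ge0,
\]
where the quotient is $\gamma(s,t)$ for $\xi=0$.

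\begin{lem}\label{lem:a}
The function $\gamma$ is continuous, $\gamma(s+1,t+1)=\gamma(s,t)$, $\gamma(t,t)>0$ for
$t\notin\Z$, and $|\gamma(s,t)|\lesssim(1+|t-s|)^{-2}$. The function $a$ is continuous and
positive on $[0,\infty)$, and $|\xi^ka^{(k)}(\xi)|\lesssim a(\xi)$ for every $k$ and $\xi>0$.
As $\xi\to\infty$, $\xi^{2+1/H}a(\xi)^2\to c_0:=\int_\R e^{-|y|^{2H}/2}dy$.
\end{lem}

Set
\[
A_nf=\Delta^{1/2+H}a(\eps|D|)\nabla f,\qquad V_n(f)=\int_0^T|A_nf|^2(X_t)\,dt .
\]
By Lemma \ref{lem:a}, the symbol of $A_n$ has the size of $\rho_n(|u|)$, where
$\rho_n(N)=\min(\Delta^{1/2+H}N,\,N^{-1/(2H)})$. We consider real tempered distributions $f$
with $\nabla S_1f\in L^2(\R^d)$ and measure them by
\[
\|f\|_{(n)}^2=(2\pi)^{-d}\int_{u\ne0}|\hat f(u)|^2\rho_n(|u|)^2du
\qquad\text{or}\qquad
\|f\|_{(n,\kappa)}=\sum_{N\in2^\Z}\rho_n(N)\,[\Lambda_Nf].
\]
Here, for a given $0\le\kappa\le d$,
\[
[g]^2=\|g\|_{L^2}^2+\sup_{x\in\R^d,\,r>0}r^{\kappa-d}\int_{|y-x|<r}|g(y)|^2dy .
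\]
Note that $\|A_nf\|_{L^2}\asymp\|f\|_{(n)}\lesssim\|f\|_{(n,\kappa)}$. Let $(f_n)$ be a sequence
of such distributions and let $r_n>0$.

\begin{assA}
$Hd<1$ and $\|f_n\|_{(n)}\lesssim r_n$.
\end{assA}
\begin{assB}
$\|f_n\|_{(n,\kappa)}\lesssim r_n$ for some $0\le\kappa\le d$ with $H\kappa<1$.
\end{assB}

In both cases $\Gamma_I(f)=\lim_{N\to\infty}\Gamma_I(S_Nf)$ exists in every $L^p(\P)$, by Lemma
\ref{lem:mom}. It is the usual integral if $f$ is bounded. Every nonzero
$f\in H^{-1/(2H)}(\R^d)$ satisfies Assumption A with $r_n=\|f\|_{(n)}$ when $Hd<1$. If
$[\Lambda_Nf]\lesssim N^{-s}$ with $-1/(2H)<s<1$, then Assumption B holds with
$r_n=\Delta^{1/2+sH}$. This applies to compactly supported $s$-H\"older functions with
$\kappa=0$.

\begin{thm}\label{thm:main}
Under Assumption A or Assumption B we have, for every $p\ge1$,
\[
\E\Big[\mathcal W_p\Big(\mathcal L\big(\Gamma_T(f_n)-\Gamma_n^*(f_n)\,\big|\,\G_n\big),\
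\NN\big(0,V_n(f_n)\big)\Big)^p\Big]=o(r_n^p).
\]
\end{thm}

\begin{rem}\label{rem:main}\mbox{}
\begin{enumerate}
\item The sequence $(f_n)$ is arbitrary, so the convergence is uniform over the unit ball of the
norm in the assumption.
\item The case $p=2$ shows that $\Var(\Gamma_T(f_n)|\G_n)=V_n(f_n)+o_\P(r_n^2)$. Thus the
variance can be estimated from the data.
\item If $r_n^{-2}V_n(f_n)\to V$ in probability, then the error
$r_n^{-1}(\Gamma_T(f_n)-\Gamma_n^*(f_n))$ converges stably to $\sqrt V\zeta$, with all moments.
Indeed, $\E[\Phi|\G_n]\to\Phi$ for every integrable function $\Phi$ of $X|_{[0,T]}$.
\end{enumerate}
\end{rem}

\section{Application to examples}\label{sec:ex}

\subsection{Local times and occupation times}\label{sec:lt}

For $Hd<1$ the local time $L_T(x)$ is continuous in $x$ \cite{GH} and equals
$\Gamma_T(\delta_x)$.

\begin{cor}\label{cor:lt}
Let $Hd<1$ and $x\in\R^d$. Then Assumption A holds for $\delta_x$ with $r_n=\Delta^{(1-Hd)/2}$,
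and $r_n^{-2}V_n(\delta_x)\to v_LL_T(x)$ in every $L^p(\P)$, where
\[
v_L=(2\pi)^{-d/2}\int_0^1\!\!\int_\R
\Big(|t-s|^{-Hd}-\big(|t-s|^{2H}+2\gamma(s,t)\big)^{-d/2}\Big)ds\,dt>0 .
\]
In particular, $\Delta^{-(1-Hd)/2}(L_T(x)-\Gamma_n^*(\delta_x))\to\sqrt{v_LL_T(x)}\,\zeta$ stably.
\end{cor}

The next result needs no restriction on $H$ or $d$. For $d=1$ it covers intervals and
half-lines.

\begin{cor}\label{cor:occ}
Let $O\subset\R^d$ be a domain with smooth compact boundary, and let $\mu$ be the surface measure
of $\partial O$. Then Assumption B holds for $\mathbf 1_O$ with $\kappa=1$ and
$r_n=\Delta^{(1+H)/2}$, and $r_n^{-2}V_n(\mathbf 1_O)\to v_O\Gamma_T(\mu)$ in every $L^p(\P)$,
where
\[
v_O=(2\pi)^{-1/2}\int_0^1\!\!\int_\R
\Big(\big(|t-s|^{2H}+2\gamma(s,t)\big)^{1/2}-|t-s|^{H}\Big)ds\,dt>0 .
\]
\end{cor}

Here $\Gamma_T(\mu)$ is the local time of $X$ on $\partial O$. For scalar Brownian motion,
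$\gamma$ is the covariance of independent bridges, and the integrals evaluate to
\[
v_L=\frac{6\log(1+\sqrt2)-2\sqrt2}{3\sqrt\pi},\qquad
v_O=\frac{13\sqrt2-15\log(1+\sqrt2)}{45\sqrt\pi}.
\]
This recovers the limits of \cite{IP}.

\subsection{Processes with drift}\label{sec:drift}

As in the classical Bernstein--von Mises theorem, the limit does not depend on the prior within
a large class.

\begin{cor}\label{cor:ac}
Grant Assumption A or B, and let $\mathbb Q\ll\P$ on $\sigma(X|_{[0,T]})$. With the same
$\Gamma_n^*$ and $V_n$ as before, in $\mathbb Q$-probability,
\[
d_{BL}\Big(\mathcal L_{\mathbb Q}\big(r_n^{-1}(\Gamma_T(f_n)-\Gamma_n^*(f_n))\,\big|\,\G_n\big),\
\NN\big(0,r_n^{-2}V_n(f_n)\big)\Big)\to0 .
\]
\end{cor}

By Girsanov's theorem this applies to discrete observations of the solution of
\begin{equation}\label{eq:sde}
Y_t=\int_0^tb(Y_s)\,ds+X_t ,
\end{equation}
if $b$ is bounded and measurable and, for $H>1/2$, H\"older continuous of order greater than
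$1-1/(2H)$ \cite{NuO,CG}. The estimator $\Gamma_n^*$ does not involve $b$.

\subsection{Strong approximation of stochastic differential equations}\label{sec:sde}

In numerical analysis one observes the noise $X$ rather than $Y$, and wants to approximate
$Y_T$. So $\G_n$ is again generated by the $X_{t_k}$. Let $b:\R^d\to\R^d$ be compactly supported
and $\alpha$-H\"older continuous, where
\begin{equation}\label{eq:alpha}
\max(0,1-1/(2H))<\alpha<1,\qquad\text{and put}\quad r_n=\Delta^{1/2+\alpha H}.
\end{equation}
We use the following facts from \cite{NuO} ($d=1$) and \cite{CG}. Equation (\ref{eq:sde}) has a
unique strong solution. Its law on $[0,T]$ is equivalent to that of $X$, and $Y-X$ lies almost
surely in the Cameron--Martin space of $X|_{[0,T]}$.

The process $K_t=\lim_N\int_0^t\nabla S_Nb(Y_s)ds$ exists and is H\"older continuous of order
greater than $1/2$, see Section \ref{app:sde}. Let $\Psi_t$ be the propagator from $t$ to $T$ of
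the linear Young equation $dU=dK\,U$. With $A_nb$ the matrix whose rows are the $A_nb^i$, define
\[
\Sigma_n=\int_0^T\Psi_t\,(A_nb)(Y_t)\,(A_nb)(Y_t)^\top\,\Psi_t^\top\,dt .
\]
The scheme replaces the drift by its conditional mean. For $R\ge1$ let $N\in2^\Z$ be maximal with
$N\le R/\eps$, and put
\begin{equation}\label{eq:scheme}
\widehat Y_n^R=X_T+\hat\phi_T,\qquad
\hat\phi_t=\int_0^tP_{\sigma_n^2(s)}S_Nb\,(\bar X_s+\hat\phi_s)\,ds .
\end{equation}
This is an ordinary differential equation with a Lipschitz right-hand side that depends only on
the data.

\begin{thm}\label{thm:sde}
Assume (\ref{eq:alpha}). If $R_n\to\infty$ slowly enough, then in probability
\[
d_{BL}\Big(\mathcal L\big(r_n^{-1}(Y_T-\widehat Y_n^{R_n})\,\big|\,\G_n\big),\
\NN\big(0,r_n^{-2}\Sigma_n\big)\Big)\to0 .
\]
\end{thm}

Unlike Theorem \ref{thm:main}, this result makes no claim about convergence of moments.

\section{Exact minimal errors}\label{sec:low}

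Let $e_{n,p}(f)=\inf\|\Gamma_T(f)-\widehat\Gamma\|_p$, where the infimum is over all
$\G_n$-measurable $\widehat\Gamma$. By a \emph{loss} we mean a bounded, nondecreasing Lipschitz
function on $[0,\infty)$.

\begin{thm}\label{thm:risk}
Grant Assumption A or B. For every $p\ge1$,
\[
e_{n,p}(f_n)=\|\zeta\|_p\,\big\|V_n(f_n)^{1/2}\big\|_p+o(r_n),
\]
and $\Gamma_n^*$ attains this value up to $o(r_n)$. For all estimators $\widehat\Gamma_n$ and
every loss $l$,
\[
\E\,l\big(r_n^{-1}|\Gamma_T(f_n)-\widehat\Gamma_n|\big)\ge
\E\,l\big(r_n^{-1}V_n(f_n)^{1/2}|\zeta|\big)+o(1),
\]
with equality for $\Gamma_n^*$.
\end{thm}

For example, the local time has the minimal error
$\|\zeta\|_p\|(v_LL_T(x))^{1/2}\|_p\Delta^{(1-Hd)/2}(1+o(1))$. The next result gives the optimal
rate of each individual function, and it removes the logarithmic gap of \cite{Alt} with an exact
constant. We write $\|f\|_{H^s}^2=(2\pi)^{-d}\int|\hat f(u)|^2|u|^{2s}du$.

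\begin{cor}\label{cor:rate}
Let $Hd<1$.
\begin{enumerate}
\item Let $f\in H^{-1/(2H)}(\R^d)$ be nonzero with compact support, and let $p\ge1$. Then
$e_{n,p}(f)\asymp\|f\|_{(n)}$ for large $n$. For $-1/(2H)<s<1$, the rate $\Delta^{1/2+sH}$ is
therefore attainable if and only if $f$ lies in the Besov space $B^s_{2,\infty}$, that is,
$\sup_{N\ge1}N^s\|\Lambda_Nf\|_{L^2}<\infty$.
\item For $0\le s\le1$ and $p\ge2$,
\[
\lim_{n\to\infty}\Delta^{-1/2-sH}\sup_{f\in L^2,\ \|f\|_{H^s}\le1}e_{n,p}(f)
=\|\zeta\|_p\ \sup_x\|L_T(x)\|_{p/2}^{1/2}\ \sup_{\xi>0}\xi^{1-s}a(\xi).
\]
\end{enumerate}
\end{cor}

Finally, the scheme (\ref{eq:scheme}) is efficient, and its order is sharp for every drift that
has no additional smoothness in $L^2$.

\begin{cor}\label{cor:sde}
Assume (\ref{eq:alpha}). For all $\G_n$-measurable $\widetilde Y_n$ and every loss $l$,
\[
\E\,l\big(r_n^{-1}|Y_T-\widetilde Y_n|\big)\ge\E\,l\big(r_n^{-1}|\Sigma_n^{1/2}\zeta|\big)+o(1),
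\]
with equality for $\widehat Y_n^{R_n}$. Here $\zeta$ is $d$-dimensional. If
$\limsup_{N\to\infty}N^\alpha\|\Lambda_Nb\|_{L^2}>0$, then no sequence $\widetilde Y_n$ satisfies
$Y_T-\widetilde Y_n=o_\P(r_n)$.
\end{cor}

\appendix
\section{Proofs}

For an interval $J\subset\R$ let $\G_n^J=\sigma(X_{k\Delta}:k\in\Z,\ k\Delta\in J)$, so that
$\G_n=\G_n^{[0,T]}$. Under Assumption A we take $\kappa=d$, and then $[g]\asymp\|g\|_{L^2}$. Put
$\beta=(1-H\kappa)/2>0$ and
\[
M_n(I)=\Gamma_I(f_n)-\E[\Gamma_I(f_n)|\G_n],\qquad V_n(I)=\Gamma_I(|A_nf_n|^2).
\]
In Sections \ref{app:mom} to \ref{app:main} we normalise $r_n=1$.

\subsection{Proof of Lemma \ref{lem:a}}

We first record a Gaussian identity, valid for all $d$. Given $\G_n^\R$, each coordinate of $X$
has covariance $\gamma_n(s,t)=\eps^2\gamma(s/\Delta,t/\Delta)$. If $\ell$ is a linear combination
of coordinates of the $X_{k\Delta}$, then
\begin{equation}\label{eq:QQ}
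\E\big[e^{i\ell}\Cov(e^{iu\cdot X_t},e^{iv\cdot X_s}|\G_n^\R)\big]=e^{-Q/2}-e^{-Q'/2},
\end{equation}
where the covariance is conjugate linear in its second argument and
\[
Q=\Var(u\cdot X_t-v\cdot X_s+\ell),\qquad Q'=Q+2\,u\cdot v\,\gamma_n(s,t).
\]
In passing from $Q$ to $Q'$, the conditional variance of $u\cdot X_t-v\cdot X_s$ is replaced by
the sum of the conditional variances of its two terms. Hence
\begin{equation}\label{eq:Qprime}
Q'\ge Q/2,\qquad Q'\ge|u|^2\gamma_n(t,t).
\end{equation}

Now let $d=1$ and $\Delta=1$. Let $\varphi(\lambda)=c_H|\lambda|^{-1-2H}$ be the spectral density,
so that $X_t\mapsto e^{it\lambda}-1$ is an isometry into $L^2(\varphi\,d\lambda)$. The $X_k$,
$k\in\Z$, span the $2\pi$-periodic functions. The projection onto these is the average over
$\theta+2\pi\Z$ with weights $\varphi_j=\varphi(\theta+2\pi j)$, cf.\ \cite{BU}. With
$e_j(t)=e^{it(\theta+2\pi j)}$ we obtain
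\begin{equation}\label{eq:gamma}
\gamma(s,t)=\int_{-\pi}^\pi R_{s,t}(\theta)\,d\theta,\qquad
R_{s,t}=\sum_{j<k}\frac{\varphi_j\varphi_k}{\sum_l\varphi_l}
\big(e_j(t)-e_k(t)\big)\overline{\big(e_j(s)-e_k(s)\big)} .
\end{equation}
This gives continuity, periodicity and positivity of $\gamma(t,t)$ for $t\notin\Z$.

The function $R_{s,t}$ is $2\pi$-periodic, and $R_{s,t+m}=e^{im\theta}R_{s,t}$ for $m\in\Z$. On
$|\theta|\le3\pi/2$ the function $1/\varphi_0=|\theta|^{1+2H}/c_H$ has an integrable second
derivative, and so has $q=(1+\varphi_0^{-1}\sum_{l\ne0}\varphi_l)^{-1}$. For $j,k\ne0$ the weight
of the pair $\{0,k\}$ in (\ref{eq:gamma}) is $q\varphi_k$, and that of $\{j,k\}$ is
$q\varphi_j\varphi_k/\varphi_0$. The $C^2$-norm of $\varphi_k$ is $O(|k|^{-1-2H})$. Hence
$R_{s,t}''$ is bounded in $L^1$ for $s,t\in[0,1]$, and $|\gamma(s,t+m)|\lesssim(1+|m|)^{-2}$.

It follows that $a^2$ is continuous and, by (\ref{eq:QQ}), that
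\[
\xi^2a(\xi)^2=\lim_{m\to\infty}m^{-1}\E\Var(F_m|\G),\qquad F_m=\int_0^me^{i\xi X_t}dt,\quad
\G=\sigma(X_k:k\in\Z).
\]
Take $0\le\psi\in C_c^\infty(0,1)$, $\psi\ne0$, and set
$c_k=\int\psi(t-k)\E[e^{i\xi X_t}|\G]dt$. The function
$h=\sum_{k=0}^{m-1}\bar c_k\psi(\cdot-k)$ vanishes on $\Z$. Its squared Cameron--Martin norm is a
multiple of $\int|\hat h|^2|\lambda|^{1+2H}d\lambda\lesssim\sum|c_k|^2$. The derivative of $F_m$
in direction $h$ has conditional mean $i\xi\sum|c_k|^2$. Gaussian integration by parts and the
Cauchy--Schwarz inequality give $\Var(F_m|\G)\gtrsim\xi^2\sum|c_k|^2$. Since
$\E|c_k|^2=\E|c_0|^2\ge|\E c_0|^2$, we find
$a(\xi)\gtrsim\int\psi(t)e^{-\xi^2t^{2H}/2}dt>0$. By continuity this also holds at $\xi=0$.

Put $y_1=|t-s|^{2H}/2$ and $y_2=y_1+\gamma(s,t)$. By (\ref{eq:Qprime}), $y_2\ge y_1/2$. We have
$a(\xi)^2=F(\xi^2)$ with $F(z)=\iint z^{-1}(e^{-zy_1}-e^{-zy_2})\,ds\,dt$. The substitution
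$s=t+\xi^{-1/H}y$ and dominated convergence give the limit $c_0$. Thus
$F(z)\asymp\min(1,z^{-1-1/(2H)})$ for $z>0$. Finally, $F$ is analytic for $\operatorname{Re}z>0$,
where $|F(z)|\lesssim\min(1,(\operatorname{Re}z)^{-1-1/(2H)})$. Cauchy's estimates yield
$|z^kF^{(k)}(z)|\lesssim F(z)$ for $z>0$, and hence the bounds on $a^{(k)}$. \qed

\subsection{Moment bounds}\label{app:mom}

By the Mandelbrot--Van Ness representation there is a Brownian filtration $(\mathcal F_s)$, with
conditional expectations $\E_s$, to which $X|_{[0,T]}$ is adapted and for which $X_t-\E_sX_t$ is
independent of $\mathcal F_s$ with covariance $c_1(t-s)^{2H}\mathrm{Id}$, $0\le s\le t$. This
implies, for $0\le r\le s\le t$,
\begin{equation}\label{eq:lnd}
\Var(u\cdot X_t-v\cdot X_s|\mathcal F_r)\gtrsim|u|^2(t-s)^{2H}+|u-v|^2(s-r)^{2H}.
\end{equation}
The first term is obtained by conditioning on $\mathcal F_s$. The second follows from the first
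and the triangle inequality, because
$(u-v)\cdot X_s=(u\cdot X_t-v\cdot X_s)-u\cdot(X_t-X_s)$.

We use the John--Nirenberg inequality in the following form, see \cite{Le}. If $g$ is bounded and
$\E_r|\Gamma_{[r,t]}(g)|\le c$ almost surely for all $r\le t$ in $I$, then
$\|\Gamma_I(g)\|_p\le C_p\,c$. We also use the elementary bounds
$P_r|g|^2\lesssim r^{-\kappa/2}[g]^2$ and $[k*g]\le\|k\|_{L^1}[g]$.

\begin{lem}\label{lem:mom}
Let $g\in L^2(\R^d)$ have compactly supported Fourier transform, let $H\kappa<1$, $p\ge2$, and let
$I\subset[0,T]$ be an interval.
\begin{enumerate}
\item $\|\Gamma_I(|g|^2)\|_{p/2}\lesssim[g]^2|I|^{2\beta}$.
\item If $\hat g=0$ on $\{|u|<N\}$, then $\|\Gamma_I(g)\|_p\lesssim N^{-1/(2H)}[g]\,|I|^\beta$.
\item If $Hd<1$, then
$\|\Gamma_I(g)\|_p^2\lesssim|I|^{1-Hd}\int|\hat g(u)|^2\min(T,|u|^{-1/H})\,du$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we verify the hypothesis of the John--Nirenberg inequality. Part 1 follows from
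$\E_r|g(X_t)|^2\lesssim(t-r)^{-H\kappa}[g]^2$.

2. The multiplier $e^{-\nu|u|^2/2}(1-\chi_0(2u/N))$ has a kernel of $L^1$-norm
$O(e^{-cN^2\nu})$. So $[P_\nu g]\lesssim e^{-cN^2\nu}[g]$. Let $r\le s\le t$ and
$\nu=c_1(t-s)^{2H}$. By Jensen's inequality,
$|\E_sg(X_t)|^2\le P_{\nu/2}|P_{\nu/2}g|^2(\E_sX_t)$. Applying $\E_r$ to the right-hand side gives
$P_{\nu'}|P_{\nu/2}g|^2(\E_rX_t)$ with $\nu'=c_1(t-r)^{2H}-\nu/2\ge c_1(s-r)^{2H}/2$. The
Cauchy--Schwarz inequality now yields
\[
|\E_r[g(X_s)g(X_t)]|\lesssim(s-r)^{-H\kappa}e^{-cN^2(t-s)^{2H}}[g]^2 .
\]
Integrating in $s$ and $t$ bounds the conditional second moment by
$CN^{-1/H}[g]^2|I|^{2\beta}$.

3. Let $q(u)=\min(|I|,|u|^{-1/H})$, so that $\|q\|_{L^1}\asymp|I|^{1-Hd}$. By Fourier inversion
and (\ref{eq:lnd}),
\[
\E_r|\Gamma_{[r,t]}(g)|^2\lesssim\iint|\hat g(u)||\hat g(v)|\,q(u)\,q(u-v)\,du\,dv .
\]
If $|v|\le2|u|$, then $q(u)\lesssim\sqrt{q(u)q(v)}$. Otherwise $q(u-v)\lesssim q(v)$. Young's
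inequality in the first region and Cauchy--Schwarz in the second give the bound
$C\|q\|_{L^1}\int|\hat g|^2q$.
\end{proof}

Next we need a Poincar\'e inequality for the residual $Z$. Let $\widetilde Z$ be the error of
piecewise linear interpolation of $X$. It is the integral of $X$ against a measure on one cell
which annihilates affine functions. Taylor's formula for $|t-s|^{2H}$ therefore gives
$|\Cov(\widetilde Z_s,\widetilde Z_t)|\lesssim\eps^2(1+|t-s|/\Delta)^{2H-4}$. By optimality of
the conditional mean and Schur's test,
\[
\Var\int_I\psi_t\cdot Z_t\,dt\le\Var\int_I\psi_t\cdot\widetilde Z_t\,dt
\lesssim\Delta^{1+2H}\|\psi\|_{L^2(I)}^2 .
\]
The Maurey--Pisier inequality \cite{Pis} states that
$\|F(Z)-\E F(Z)\|_p\le\frac\pi2\|F'(Z)[Z']\|_p$ for differentiable $F$ and an independent copy
$Z'$ of $Z$. For functions $g_t$ with bounded continuous gradient and $p\ge2$ we conclude that
\begin{equation}\label{eq:poinc}
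\Big\|\int_I\big(g_t(Z_t)-\E g_t(Z_t)\big)dt\Big\|_p\lesssim
\Delta^{1/2+H}\Big\|\int_I|\nabla g_t(Z_t)|^2dt\Big\|_{p/2}^{1/2}.
\end{equation}
The same holds for the residual given $\G_n^J$, if $J$ contains the cells that meet $I$.

\begin{prop}\label{prop:mom}
For $p\ge2$ and all intervals $I\subset[0,T]$,
\[
\|M_n(I)\|_p+\|V_n(I)\|_{p/2}^{1/2}\lesssim|I|^\beta .
\]
The bound on $M_n$ persists if $\G_n$ is replaced by $\G_n^J$, where $J$ contains the cells that
meet $I$.
\end{prop}

\begin{proof}
Let $N\asymp1/\eps$. For $S_Nf_n$, apply (\ref{eq:poinc}) conditionally on the data and then Lemma
\ref{lem:mom}(1). This gives the bound $\Delta^{1/2+H}[\nabla S_Nf_n]|I|^\beta\lesssim|I|^\beta$.
For $f_n-S_Nf_n$, use that conditional expectation is a contraction. Then apply Lemma
\ref{lem:mom}(3) under Assumption A, or sum Lemma \ref{lem:mom}(2) over dyadic blocks under
Assumption B.

Moreover, $[A_nf_n]\lesssim1$. Under Assumption A this is Plancherel's theorem. Under Assumption B
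it follows from $[A_n\Lambda_Nf]\lesssim\rho_n(N)[\Lambda_Nf]$, which is a consequence of the
derivative bounds in Lemma \ref{lem:a}. Lemma \ref{lem:mom}(1) and Fatou's lemma finish the proof.
\end{proof}

Both norms allow approximation of $f$ by finite sums of the $\Lambda_Nf$. By Proposition
\ref{prop:mom}, we may therefore assume up to the end of Section \ref{app:main} that $\hat f_n$ is
in $L^2$ and has compact support.

\subsection{Independence of separated intervals}

\begin{lem}\label{lem:screen}
Let $I,J$ be compact intervals with $I$ in the interior of $J$.
\begin{enumerate}
\item The joint law of $X|_I$ and $X|_{J^c}$ is equivalent to the product of their laws.
\item Let $J'\supset J$ be an interval. There are $\eta_n\to0$ such that every square integrable
$F$ which is measurable with respect to $\G_n^{J'}\vee\sigma(X|_I)$ satisfies
\[
\big\|\E[F\,|\,\G_n^{J'}\vee\sigma(X|_{J^c})]-\E[F|\G_n^{J'}]\big\|_2
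\le\eta_n\big\|F-\E[F|\G_n^{J'}]\big\|_2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates are independent, so the linear estimates below need only be proved for $d=1$. The
Cameron--Martin space $\HH$ consists of the real functions
$h(t)=\int(e^{it\lambda}-1)\varphi(\lambda)^{1/2}\psi(\lambda)d\lambda$, with norm
$\|h\|=\|\psi\|_{L^2}$. Take a real $\chi\in C_c^\infty$ with support in $J$ and $\chi=1$ on $I$,
and write $\chi(t)=\int e^{it\xi}\tilde\chi(\xi)d\xi$. Since $\chi h$ vanishes at $0$,
multiplication by $\chi$ acts on $\psi$ through the kernel
\[
|\xi/\lambda|^{\sigma}\big(\tilde\chi(\xi-\lambda)-\tilde\chi(\xi)\big),\qquad
\sigma=H+\tfrac12\in(\tfrac12,\tfrac32).
\]
This differs from the bounded self-adjoint kernel $\tilde\chi(\xi-\lambda)$ by a square integrable
one. Indeed, the difference is at most a constant times
\[
(1+|\lambda|^{1-\sigma})(1+|\xi|)^{-2}\quad\text{for }|\lambda|\le1,\qquad
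\frac{|\lambda|^{-1}}{(1+|\xi-\lambda|)^{2}}+\frac{|\lambda|^{-\sigma}}{(1+|\xi|)^{2}}
\quad\text{for }|\lambda|>1 .
\]
Thus $\chi$ is bounded on $\HH$, and $B=\chi^*-\chi$ is Hilbert--Schmidt.

Identify the Gaussian space of $X$ with $\HH$, so that $X_t$ represents evaluation at $t$. Let
$\HH_I$ and $\HH_{J^c}$ be the closed spans of the $X_t$ with $t\in I$ and $t\notin J$. For a set
$S\subset\R$ let $\Pi$ be the projection onto $\HH_0=\{h:h|_S=0\}$. Then $\Pi X_t$ is the residual
of $X_t$ given $X|_S$. Take $k\in\HH_I$ and $k'\in\HH_{J^c}$, and put $h=\Pi k$, $h'=\Pi k'$. As
$\chi\HH_0\subset\HH_0$,
\[
\langle h,h'\rangle=\langle k,h'\rangle=\langle k,\chi h'\rangle=\langle h,\chi h'\rangle,
\qquad\langle\chi h,h'\rangle=\langle\chi h,k'\rangle=0 .
\]
Therefore
\begin{equation}\label{eq:comm}
\langle h,h'\rangle=\langle Bh,h'\rangle .
\end{equation}

1. Take $S=\emptyset$. By (\ref{eq:comm}), the canonical correlations between $\HH_I$ and
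$\HH_{J^c}$ are square summable. None of them equals $1$, since $\langle Bh,h\rangle=0$. These two
properties imply the claimed equivalence, by Kakutani's theorem applied to the canonical pairs;
see also \cite{IR}.

2. Take $S=\Delta\Z\cap J'$, and let $h_n=\Pi k_n$ be unit vectors with $k_n\in\HH_I$. Since
$|h_n(t)|\le\operatorname{dist}(t,S)^H$, every weak limit point $h$ vanishes on $J'$. So
$h\in\HH_0$ for every $n$, and $\langle h_n,h\rangle=\langle k_n,h\rangle=0$. Hence $h=0$, and
$\|Bh_n\|\to0$ by compactness. By (\ref{eq:comm}), the largest correlation $\eta_n$ between linear
functionals of the residual on $I$ and on $J^c$ tends to zero. For jointly Gaussian families, the
largest correlation between arbitrary square integrable functionals equals that between linear
ones \cite[Chapter 10]{Jan}. Applying this conditionally on $\G_n^{J'}$ gives the claim.
\end{proof}

We use three consequences. Here $I,J$ are as in the lemma, $J\subset[0,T]$, and $I_1,\dots,I_m$
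are compact intervals in the interiors of disjoint compact intervals $J_j\subset[0,T]$.

\medskip\noindent\emph{Locality.} If $F$ is a function of $X|_I$, and $\G$ is $\G_n$ or
$\G_n^\R$, then
\begin{equation}\label{eq:loc}
\|\E[F|\G]-\E[F|\G_n^J]\|_2\le\eta_n\|F-\E[F|\G_n^J]\|_2 .
\end{equation}
This is part 2 with $J'=J$, because $\G_n^J\subset\G\subset\G_n^J\vee\sigma(X|_{J^c})$.

\medskip\noindent\emph{Conditional factorisation.} If $|F_{n,j}|\le1$ and $F_{n,j}$ is
$\G_n\vee\sigma(X|_{I_j})$-measurable, then
\begin{equation}\label{eq:fact}
\Big\|\E\Big[\prod_jF_{n,j}\Big|\G_n\Big]-\prod_j\E[F_{n,j}|\G_n]\Big\|_2\to0 .
\end{equation}
To see this, condition on $\G_n\vee\sigma(X|_{J_1^c})$, apply part 2 with $J'=[0,T]$, and
iterate.

\medskip\noindent\emph{Products of weak limits.} If $|F_{n,j}|\le1$ and $F_{n,j}$ is within $o(1)$
in $L^2(\P)$ of a function of $X|_{J_j}$, then
\begin{equation}\label{eq:prod}
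F_{n,j}\wto F_j\ \text{ for all }j\quad\Longrightarrow\quad\prod_jF_{n,j}\wto\prod_jF_j .
\end{equation}
Indeed, we may replace $F_{n,j}$ by its conditional expectation given $X|_{J_j}$. Under the product
of the laws of the $X|_{J_j}$, the products converge weak-$*$ in $L^\infty$, as one sees by testing
with product functions. By part 1 and induction, the true joint law has a density with respect to
this product. So the weak-$*$ convergence carries over.

\subsection{The conditional variance}

\begin{prop}\label{prop:var}
For every compact interval $I\subset(0,T)$ we have $M_n(I)\wto0$ and $M_n(I)^2-V_n(I)\wto0$.
\end{prop}

\begin{proof}
By (\ref{eq:loc}) and Proposition \ref{prop:mom}, we may replace $\G_n$ by $\G_n^\R$ in the
definition of $M_n(I)$. Both sequences are bounded in $L^2(\P)$. So it suffices to test with
$\Phi=e^{i\ell}$, where $\ell$ is a finite linear combination of coordinates of values of $X$.
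Rounding the times in $\ell$ to $\Delta\Z$ gives $\ell_n$ with $e^{i\ell_n}\to\Phi$ in $L^2(\P)$.
As $\E[e^{i\ell_n}M_n(I)]=0$, the first claim follows.

For the second claim write $w=u-v$ and $\psi_w(t)=\E[\Phi e^{iw\cdot X_t}]$. By Fourier inversion
and (\ref{eq:QQ}) with $\ell_n$,
\[
\E[e^{i\ell_n}M_n(I)^2]-\E[\Phi V_n(I)]
=(2\pi)^{-2d}\iint\hat f_n(u)\overline{\hat f_n(v)}\,(\mathcal K_n-\mathcal K_n^0)(u,v)\,du\,dv,
\]
where
\[
\mathcal K_n=\iint_{I^2}(e^{-Q/2}-e^{-Q'/2})\,ds\,dt,\qquad
\mathcal K_n^0=\Delta^{1+2H}u\cdot v\;a(\eps|u|)a(\eps|v|)\int_I\psi_w(t)\,dt .
\]
By Young's inequality the difference is at most $C\|f_n\|_{(n)}^2\int\delta_n(w)dw$, with
\[
\delta_n(w)=\sup_v\frac{|\mathcal K_n-\mathcal K_n^0|(v+w,v)}{\rho_n(|v+w|)\rho_n(|v|)} .
\]
We show that $\int\delta_n\to0$ by dominated convergence.

\emph{Domination.} Since $I$ is bounded away from $0$, (\ref{eq:lnd}) gives
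$Q\ge c(|v|^2|t-s|^{2H}+|w|^2)-C$ on $I^2$. By (\ref{eq:Qprime}),
\[
|e^{-Q/2}-e^{-Q'/2}|\le\min\big(1,|u||v||\gamma_n(s,t)|\big)\,e^{-Q/4}.
\]
Lemma \ref{lem:a} gives $\int|\gamma_n(s,t)|ds\lesssim\Delta^{1+2H}$, and so
\[
|\mathcal K_n|\lesssim e^{-c|w|^2}\min(\Delta^{1+2H}|u||v|,|v|^{-1/H})
\lesssim e^{-c|w|^2}(1+|w|)^C\rho_n(|u|)\rho_n(|v|).
\]
For the last step use the first entry of the minimum if $\eps\min(|u|,|v|)\le1$ and the second
otherwise, together with $\eps|u-v|\lesssim|w|$. As $|\psi_w|\lesssim e^{-c|w|^2}$ on $I$, the same
bound holds for $\mathcal K_n^0$.

\emph{Pointwise convergence.} Fix $w$ and take any sequence $v=v_n$. After passing to a
subsequence, $\eps|v|\to\xi\in[0,\infty]$. The covariance of $X_t-X_s$ with a value of $X$ in a
bounded time interval is $O(|t-s|^{\min(1,2H)})$. Since
$u\cdot X_t-v\cdot X_s=v\cdot(X_t-X_s)+w\cdot X_t$, it follows that
\begin{equation}\label{eq:split}
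e^{-Q/2}=e^{-|v|^2|t-s|^{2H}/2}\,\psi_w(t)+o(1),
\end{equation}
uniformly in $t$, whenever $|t-s|\to0$ and $|v||t-s|^H$ stays bounded.

Let $\xi<\infty$. Then $\eps^2u\cdot v\to\xi^2$ and
$\Delta^{1+2H}|u||v|\lesssim\rho_n(|u|)\rho_n(|v|)$. Substitute $s=t+\Delta y$ and factor
$\eps^2u\cdot v$ out of $e^{-Q/2}(1-e^{-u\cdot v\gamma_n})$. The remaining integrand is
$O((1+|y|)^{-2})$. Hence (\ref{eq:split}) yields
\begin{gather*}
\mathcal K_n=\Delta^{1+2H}u\cdot v\,\Big(\int_I\psi_w(t)\,h(t/\Delta)\,dt+o(1)\Big),\\
h(x)=\int_\R e^{-\xi^2|y|^{2H}/2}\,\frac{1-e^{-\xi^2\gamma(x+y,x)}}{\xi^2}\,dy .
\end{gather*}
The function $h$ is bounded and $1$-periodic with mean $a(\xi)^2$. So the bracket tends to
$a(\xi)^2\int_I\psi_w$. The same expansion holds for $\mathcal K_n^0$.

Let $\xi=\infty$. Then $\rho_n(|u|)\rho_n(|v|)\sim|v|^{-1/H}$. Substitute $s=t+|v|^{-1/H}y$. Both
exponentials are $O(e^{-c|y|^{2H}})$. By (\ref{eq:Qprime}),
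$Q'\ge\eps^2|u|^2\gamma(t/\Delta,t/\Delta)$, which tends to infinity in Lebesgue measure. So the
second exponential does not contribute, and (\ref{eq:split}) gives
$|v|^{1/H}\mathcal K_n\to c_0\int_I\psi_w$. By Lemma \ref{lem:a}, $|v|^{1/H}\mathcal K_n^0$ has the
same limit. Thus $\delta_n(w)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We prove the theorem with $[0,T]$ replaced by any fixed interval $I_0\subset[0,T]$ in the
functional and in the variance. We also show that
\begin{equation}\label{eq:strong}
V_n(I_0)\wto V\quad\Longrightarrow\quad V_n(I_0)\to V\ \text{ in every }L^p(\P).
\end{equation}
By Proposition \ref{prop:mom}, every subsequence has a further subsequence along which
$V_n(I_0)\wto V$ for some $V\ge0$. It suffices to work along such a subsequence.

\emph{Step 1: weak limits.} Fix $\lambda\in\R$. Let $F_n(I)$ and $c$ be given by one of the three
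choices
\[
\begin{array}{ll}
F_n(I)=e^{i\lambda M_n(I)},&c=\lambda^2/2;\\[2pt]
F_n(I)=e^{-\lambda^2V_n(I)},&c=\lambda^2;\\[2pt]
F_n(I)=\big|\E[e^{i\lambda M_n(I)}|\G_n]\big|^2,\qquad&c=\lambda^2 .
\end{array}
\]
We claim that in each case
\begin{equation}\label{eq:claim}
F_n(I_0)\wto e^{-cV}.
\end{equation}
Cut $I_0$ into $m$ equal parts, and remove a piece of small length $\tau$ from both ends of each
part. Call the resulting compact intervals $I_1,\dots,I_m$, and let $J_j$ be the closed
$\tau/2$-neighbourhood of $I_j$. Passing to a further subsequence, we may assume that
$F_n(I_0)\wto F$, $F_n(I_j)\wto F_j$ and $V_n(I_j)\wto V_j$. By a diagonal argument this holds
simultaneously for all $m$ and all rational $\tau$.

By Proposition \ref{prop:mom} for the removed pieces, and by (\ref{eq:fact}) in the third case,
\[
\limsup_n\Big\|F_n(I_0)-\prod_jF_n(I_j)\Big\|_1+\Big\|V-\sum_jV_j\Big\|_1\lesssim m\tau^\beta .
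\]
Each $F_n(I_j)$ is within $o(1)$ of a function of $X|_{J_j}$. This is trivial in the second case.
In the first case it follows from (\ref{eq:loc}) for $\Gamma_{I_j}(f_n)$ and Proposition
\ref{prop:mom}. In the third case apply (\ref{eq:loc}) to $e^{i\lambda\Gamma_{I_j}(f_n)}$, noting
that a $\G_n$-measurable phase does not affect the modulus. Thus (\ref{eq:prod}) applies and gives
$\|F-\prod_jF_j\|_1\lesssim m\tau^\beta$.

Write $M=M_n(I_j)$. Taylor's formula gives, in the three cases,
\[
F_n(I_j)=\begin{cases}
1+i\lambda M-cM^2+O(|M|^3),\\
1-cV_n(I_j)+O(V_n(I_j)^2),\\
1-c\,\E[M^2|\G_n]+O(\E[|M|^3|\G_n]).
\end{cases}
\]
By Proposition \ref{prop:var}, $M\wto0$ and $M^2\wto V_j$. Also $\E[M^2|\G_n]\wto V_j$, because
$\E[\Phi|\G_n]\to\Phi$ for square integrable functions $\Phi$ of $X|_{[0,T]}$. Norms are weakly
lower semicontinuous, so
\[
\|F_j-e^{-cV_j}\|_1\lesssim\limsup_n\E\big[|M_n(I_j)|^3+V_n(I_j)^2\big].
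\]
For $\theta>0$, $p>4$ and $x\ge0$ we have $x^3\le\theta x^2+\theta^{3-p}x^p$ and
$x^2\le\theta x+\theta^{2-p/2}x^{p/2}$. Moreover,
$\sum_j\lim_n\E M_n(I_j)^2=\sum_j\E V_j\le\E V$. With Proposition \ref{prop:mom} we obtain
\[
\|F-e^{-cV}\|_1\lesssim m\tau^\beta+\theta+C_\theta\,m^{1-p\beta}.
\]
Choose $p>1/\beta$, and let $\tau\to0$, then $m\to\infty$, then $\theta\to0$. This proves
(\ref{eq:claim}).

\emph{Step 2: strong limits.} The second case of (\ref{eq:claim}), with $\lambda^2=1$ and
$\lambda^2=2$, shows that $e^{-V_n(I_0)}$ converges weakly and that its $L^2$-norm converges to
the norm of the limit. So it converges strongly, and Proposition \ref{prop:mom} gives
(\ref{eq:strong}).

Let $\nu_n$ be the conditional law of $M_n(I_0)$, with characteristic function $\hat\nu_n$. The
first case of (\ref{eq:claim}) gives $\hat\nu_n(\lambda)\wto e^{-\lambda^2V/2}$. The third gives
convergence of the $L^2$-norms. Hence $\hat\nu_n(\lambda)\to e^{-\lambda^2V/2}$ in $L^2(\P)$ for
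every $\lambda$. The metric
\begin{equation}\label{eq:metric}
\mathsf d(\nu,\nu')=\int|\hat\nu(\lambda)-\hat\nu'(\lambda)|\,e^{-|\lambda|^2}d\lambda
\end{equation}
induces weak convergence, and we have shown that $\E\,\mathsf d(\nu_n,\NN(0,V))\to0$.

The laws whose $2p$-th moment is at most a given constant form a compact set, on which
$\mathcal W_p$ is uniformly continuous with respect to $\mathsf d$. The $2p$-th moments of $\nu_n$
are bounded in $L^1(\P)$. Therefore $\mathcal W_p(\nu_n,\NN(0,V))$ tends to zero in probability and
is bounded in $L^{2p}(\P)$. Together with (\ref{eq:strong}) this proves the theorem. \qed

\subsection{Proofs for Sections \ref{sec:lt} and \ref{sec:drift}}

\begin{proof}[Proof of Corollary \ref{cor:lt}]
By scaling, $|A_n\delta_x|^2=\Delta^{1-Hd}\eps^{-d}k((\cdot-x)/\eps)$ for a function $k\ge0$ with
\[
\int k=(2\pi)^{-d}\int_{\R^d}|\xi|^2a(|\xi|)^2d\xi=v_L .
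\]
The first integral is finite because $Hd<1$, and the last equality is a Gaussian integration in
$\xi$. In particular, $\|\delta_x\|_{(n)}\asymp\Delta^{(1-Hd)/2}$. The occupation formula and
continuity of $L_T$ give almost sure convergence of the normalised variance. Proposition
\ref{prop:mom} gives convergence in $L^p(\P)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:occ}]
We have $\nabla\mathbf 1_O=-\mathbf n\mu$, where $\mathbf n$ is the outer normal, and $\mu$ gives
mass $O(r^{d-1})$ to balls of radius $r$. If $k_N$ is the kernel of $\Lambda_N$ and $|h|\le1$,
then $|k_N*(h\mu)|^2\lesssim N\,|k_N|*\mu$. So $[\Lambda_N(h\mu)]\lesssim N^{1/2}$ for $\kappa=1$.
This shows that $\Gamma_T(\mu)$ is defined, and that $[\Lambda_N\mathbf 1_O]\lesssim N^{-1/2}$,
which gives Assumption B.

Let $g_n=r_n^{-2}|A_n\mathbf 1_O|^2=\eps\,|a(\eps|D|)(\mathbf n\mu)|^2$. Multiply $a$ by a smooth
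cutoff that equals $1$ on $[\eta,1/\eta]$ and has compact support in $(0,\infty)$, and call the
product $a_\eta$. By the dyadic bounds, this changes $g_n^{1/2}$ by $O(\eta^{1/2})$ in $L^2$. The
kernel of $a_\eta(|D|)$ is a Schwartz function. So, for $y\in\partial O$ and $z\in\R$,
\[
\eps\,\big(a_\eta(\eps|D|)(\mathbf n\mu)\big)(y+\eps z\mathbf n(y))\to
\frac{\mathbf n(y)}{2\pi}\int_\R e^{iz\xi}a_\eta(|\xi|)\,d\xi,
\]
and the left-hand side decays rapidly in the distance to $\partial O$ divided by $\eps$.
Integrating in normal coordinates and letting $\eta\to0$ shows that $g_n\,dx$ converges weakly to
$(2\pi)^{-1}\int_\R a(|\xi|)^2d\xi\cdot\mu=v_O\mu$.

For $\Phi=e^{i\ell}$ as above and $\tau>0$, the map $g\mapsto\E[\Phi\Gamma_{[\tau,T]}(g)]$ is
integration against a Schwartz function. The contribution of $[0,\tau]$ is $O(\tau^\beta)$ by Lemma
\ref{lem:mom}. Hence $\Gamma_T(g_n)\wto v_O\Gamma_T(\mu)$, and (\ref{eq:strong}) applies.
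\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ac}]
Let $\Theta=d\mathbb Q/d\P$. By Bayes' formula, the $\mathbb Q$-expectation of the total variation
distance between $\mathbb Q(\cdot|\G_n)$ and $\P(\cdot|\G_n)$ is
$\frac12\E|\Theta-\E[\Theta|\G_n]|$, which tends to zero. Now use Theorem \ref{thm:main} and
$\mathbb Q\ll\P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sde}}\label{app:sde}

We take $\kappa=0$. Then $\beta=1/2$, $\|h\|_\infty\lesssim[h]$ for continuous $h$, and
$[\Lambda_Nb]\lesssim N^{-\alpha}$. Fix $R$, let $N$ be as in (\ref{eq:scheme}) and put $g=S_Nb$.
Constants may depend on $R$ unless stated otherwise. Note that $r_n=\eps\Delta^\delta$ with
$\delta=1/2+\alpha H-H>0$. Write $\Gamma_t^Y(h)=\int_0^th(Y_s)ds$, and let $|\cdot|_\theta$ be the
H\"older norm on $[0,T]$. Tightness and convergence in probability of functionals of $X|_{[0,T]}$
carry over to the same functionals of $Y$, since the laws are equivalent.

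\emph{Step 1: a priori bounds.} Interpolate Lemma \ref{lem:mom}(2) with the trivial bound
$|I|\,\|h\|_\infty$. For $\theta_0\in[1/2,1]$ and dyadic $N'$ this gives
\[
\|\Gamma_I(\Lambda_{N'}h)\|_p\lesssim(N')^{-(1-\theta_0)/H}[\Lambda_{N'}h]\,|I|^{\theta_0}.
\]
By (\ref{eq:alpha}) we can choose $\theta_0>1/2$ with $(1-\theta_0)/H>1-\alpha$. Fix
$\theta\in(1/2,\theta_0)$ and $\theta'\in(1-\theta,1/2)$. Kolmogorov's criterion and summation over
$N'$ show that $K$ exists in $C^\theta$ and that, for $k\ge1$,
\begin{gather}
|\Gamma^Y(\nabla g)-K|_\theta=o_\P(1),\qquad
|\Gamma^Y(\nabla^{k+1}g)|_\theta=O_\P(\eps^{-k}),\label{eq:ap1}\\
|\Gamma^Y(b-g)|_{\theta'}=O_\P(R^{-\alpha-1/(2H)}r_n)\quad\text{uniformly in }R.\label{eq:ap2}
\end{gather}
Let $\mathcal M_t=\mathcal M([0,t])$, where
\[
\mathcal M(I)=\int_I\big(g(X_s+\hat\phi_s)-\E[g(X_s+\hat\phi_s)|\G_n]\big)ds .
\]
The path $\hat\phi$ is $\G_n$-measurable and $\|\nabla g\|_\infty\lesssim\eps^{\alpha-1}$. So
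(\ref{eq:poinc}) gives, almost surely,
\begin{equation}\label{eq:cm}
\E[|\mathcal M(I)|^p\,|\,\G_n]\lesssim r_n^p|I|^{p/2}.
\end{equation}
In particular, $|\mathcal M|_{\theta'}=O_\P(r_n)$.

\emph{Step 2: linearisation.} The error $U=Y-X-\hat\phi$ satisfies $U_0=0$ and
\[
dU=dK^n\,U+dF,\qquad F=\Gamma^Y(b-g)+\mathcal M,\qquad
K_t^n=\int_0^t\!\!\int_0^1\nabla g(Y_s-xU_s)\,dx\,ds .
\]
We use standard facts on Young integration \cite{FV}. If $x$ and $y$ are H\"older of orders
$\theta$ and $\theta'$, in either order, then $\int_s^t(x_r-x_s)dy_r$ is bounded by a constant times
$|t-s|^{\theta+\theta'}$ and the product of the two norms. Also
$|U|_{\theta'}\le C(|K^n|_\theta)|F|_{\theta'}$ and $U_T=\int_0^T\Psi_t^ndF_t$. The propagator
$\Psi^n$ is invertible and depends continuously on $K^n$ in $C^\theta$.

Let $t_*$ be the first time at which the $\theta'$-H\"older norm of $U$ on $[0,t]$ reaches
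$\eps\Delta^{\delta/2}$, or $t_*=T$ if there is no such time. This norm is continuous in $t$ because
$U$ is Lipschitz. Expand $\nabla g(Y-xU)$ around $Y$ with a remainder of order $k_0>2H/\delta$. The
term of order $k\ge1$ is a Young integral of $U^{\otimes k}$ against $\Gamma^Y(\nabla^{k+1}g)$. By
(\ref{eq:ap1}) and $\|\nabla^{k_0+1}g\|_\infty\lesssim\eps^{-k_0-1}$, we have on $[0,t_*]$
\[
|K^n-\Gamma^Y(\nabla g)|_\theta\le\sum_{k=1}^{k_0-1}O_\P(\Delta^{k\delta/2})
+C\eps^{-1}\Delta^{k_0\delta/2}=o_\P(1).
\]
Hence $|U|_{\theta'}=O_\P(r_n)=o_\P(\eps\Delta^{\delta/2})$ on $[0,t_*]$. So $\P(t_*=T)\to1$, and
$|K^n-K|_\theta\to0$ in probability. We conclude that $\|U\|_\infty=o_\P(\eps)$ and
\begin{equation}\label{eq:lin}
Y_T-\widehat Y_n^R=\int_0^T\Psi_t\,d\mathcal M_t+\int_0^T\Psi_t\,d\Gamma_t^Y(b-g)+o_\P(r_n).
\end{equation}

\emph{Step 3: the conditional covariance.} Fix an interval $I$ and $\lambda\in\R^d$. For a
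deterministic path $x$ put $\mathsf v(x)=\Var\int_I\lambda\cdot g(x_t+Z_t)dt$. By (\ref{eq:poinc})
and $\|\nabla^2g\|_\infty\lesssim\eps^{\alpha-2}$,
\begin{equation}\label{eq:lip}
|\mathsf v(x)^{1/2}-\mathsf v(x')^{1/2}|\lesssim r_n\eps^{-1}\|x-x'\|_\infty .
\end{equation}
Theorem \ref{thm:main} on $I$ gives $\mathsf v(\bar X)=\Gamma_I(|A_n(\lambda\cdot g)|^2)+o_\P(r_n^2)$.
For any path, let a bar denote the linear interpolation rule that produces $\bar X$ from $X$. By
equivalence of the laws,
\[
\mathsf v(\bar Y)=\int_I|A_n(\lambda\cdot g)|^2(Y_t)\,dt+o_\P(r_n^2).
\]
A deterministic Cameron--Martin path has the form $h_t=\E[\xi X_t]$, with $\xi$ in the Gaussian
space of $X|_{[0,T]}$. Then $h_t-\bar h_t=\E[(\xi-\E[\xi|\G_n])Z_t]=o(\eps)$ uniformly in $t$. Apply
this to each realisation of $\phi=Y-X$. It follows that
\[
\bar X+\hat\phi-\bar Y=\phi-\bar\phi-U=o_\P(\eps)
\]
uniformly on $[0,T]$. Since $\Var(\lambda\cdot\mathcal M(I)|\G_n)=\mathsf v(\bar X+\hat\phi)$, the
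estimate (\ref{eq:lip}) and polarisation yield
\begin{equation}\label{eq:cov}
\Cov(\mathcal M(I)|\G_n)=\int_I(A_ng)(A_ng)^\top(Y_t)\,dt+o_\P(r_n^2).
\end{equation}

\emph{Step 4: conditional normality.} Take the intervals $I_j$ of Section \ref{app:main} with
$I_0=[0,T]$, and let $s_j=(j-1)T/m$. As $Y$ is a strong solution, there are $\G_n$-measurable
$\Psi_{n,j}$ that converge to $\Psi_{s_j}$ in probability. Young's estimate gives
\[
r_n^{-1}\int_0^T\Psi_t\,d\mathcal M_t=r_n^{-1}\sum_j\Psi_{n,j}\mathcal M(I_j)
+O_\P(m^{1-\theta-\theta'}+m\tau^{\theta'})+o_\P(1).
\]
By (\ref{eq:fact}), the conditional characteristic function of the normalised sum factorises up to
$o_\P(1)$. By (\ref{eq:cm}), the $j$-th factor differs by $O(|\Psi_{n,j}|^3m^{-3/2})$ from that of
the centred normal law with the same conditional covariance. This covariance is given by
(\ref{eq:cov}). Moreover, $\|A_ng\|_\infty\lesssim r_n$ and $\Psi$ is continuous. Let $n\to\infty$,
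then $\tau\to0$, then $m\to\infty$. We obtain, for every $\lambda$,
\[
\E\Big[\exp\Big(ir_n^{-1}\lambda\cdot\int_0^T\Psi_t\,d\mathcal M_t\Big)\Big|\G_n\Big]
-\exp\big(-\tfrac12r_n^{-2}\lambda^\top\Sigma_n^g\lambda\big)\to0
\]
in probability, where $\Sigma_n^g$ is defined like $\Sigma_n$ with $g$ in place of $b$.

Finally, $\|A_n(b-g)\|_\infty\le CR^{-\alpha-1/(2H)}r_n$ with $C$ independent of $R$. Together with
(\ref{eq:ap2}) and (\ref{eq:lin}) this shows that
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\E\,\mathsf d\Big(\mathcal L\big(r_n^{-1}(Y_T-\widehat Y_n^R)
\big|\G_n\big),\ \NN(0,r_n^{-2}\Sigma_n)\Big)=0
\]
for the metric (\ref{eq:metric}). So the expectation tends to zero along every sufficiently slow
sequence $R_n\to\infty$. Since $r_n^{-2}\Sigma_n$ is tight, $\mathsf d$ may be replaced by
$d_{BL}$. \qed

\subsection{Proofs for Section \ref{sec:low}}

\begin{proof}[Proof of Theorem \ref{thm:risk}]
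Let $W_n$ be the Wasserstein distance in Theorem \ref{thm:main}. Given $\G_n$, the error of
$\widehat\Gamma_n$ is that of $\Gamma_n^*$ shifted by a constant. By Anderson's inequality, shifting
a centred normal law cannot decrease the expectation of a nondecreasing function of the norm. Hence
\[
\E[|\Gamma_T(f_n)-\widehat\Gamma_n|^p|\G_n]^{1/p}\ge\|\zeta\|_pV_n(f_n)^{1/2}-W_n .
\]
For $\Gamma_n^*$ the reverse inequality holds with $+W_n$. Taking $L^p$-norms proves the first
claim. The same argument applies to a Lipschitz loss.
\end{proof}

For the corollaries we need a lower bound on the variance. If $f$ has compact support and satisfies
either assumption, then for large $n$
\begin{equation}\label{eq:EV}
\E V_n(f)\gtrsim\|f\|_{(n)}^2 .
\end{equation}
To prove this, take $\psi\in C_c^\infty$ equal to $1$ near the support of $f$. By Lemma
\ref{lem:a}, $\log a$ is uniformly continuous. So $\sup_v|a(\eps|v+w|)/a(\eps|v|)-1|$ tends to zero
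for each $w$, and it is $O((1+|w|)^C)$. Write $\nabla f=\psi\nabla f$ and apply Young's inequality
on the Fourier side. This gives $\|A_nf-\psi A_nf\|_{L^2}=o(\|A_nf\|_{L^2})$. The density of the
expected occupation measure of $X$ is bounded below on the support of $\psi$, and (\ref{eq:EV})
follows.

\begin{proof}[Proof of Corollary \ref{cor:rate}]
1. By (\ref{eq:EV}), Proposition \ref{prop:mom} and H\"older's inequality,
$\|V_n(f)^{1/2}\|_p\asymp\|f\|_{(n)}$ for all $p\ge1$. Now apply Theorem \ref{thm:risk} with
$r_n=\|f\|_{(n)}$. If $f\in B^s_{2,\infty}$, summing two geometric series gives
$\|f\|_{(n)}\lesssim\Delta^{1/2+sH}$. Conversely,
$\Delta^{1/2}\|\Lambda_Nf\|_{L^2}\lesssim\|f\|_{(n)}$ for $N\asymp1/\eps$.

2. Assumption A holds on the unit ball with $r_n=\Delta^{1/2+sH}$. By Plancherel's theorem,
$\|A_nf\|_{L^2}\le r_n\sup_\xi\xi^{1-s}a(\xi)$ there. Since $V_n(f)=\int|A_nf|^2L_T\,dx$, Minkowski's
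inequality and Theorem \ref{thm:risk} give the upper bound.

For the lower bound fix $\xi>0$ and a real $\psi$ with $\|\psi\|_{L^2}=1$ and
$\hat\psi\in C_c^\infty$. Let $f_n(x)=\sqrt2\,(\eps/\xi)^s\cos(\xi x_1/\eps)\psi(x)$. Then
$\|f_n\|_{H^s}\to1$, and in $L^1(\R^d)$
\[
r_n^{-2}|A_nf_n|^2=2\xi^{2-2s}a(\xi)^2\sin^2(\xi x_1/\eps)\,\psi^2+o(1).
\]
So $r_n^{-2}V_n(f_n)\to\xi^{2-2s}a(\xi)^2\int\psi^2L_T\,dx$ almost surely. Let $\psi^2$ concentrate
at a point and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sde}]
The inequality follows from Theorem \ref{thm:sde} and Anderson's inequality, as above. Under the
additional assumption, $\sum_i\|b^i\|_{(n)}\gtrsim r_n$ along a subsequence. By (\ref{eq:EV}),
Proposition \ref{prop:mom} and the Paley--Zygmund inequality, $r_n^{-2}\sum_iV_n(b^i)$ does not tend
to zero in probability. By equivalence of the laws, neither does
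$r_n^{-2}\int_0^T|A_nb|^2(Y_t)dt$. As $\Psi_t$ is invertible and continuous in $t$, the same is true
of $r_n^{-2}\operatorname{tr}\Sigma_n$. The loss $l(x)=\min(x,1)$ gives the claim.
\end{proof}

\end{document}
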